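\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short elementary proof of van de Bult's $W(F_4)$ transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove van de Bult's $W(F_4)$ transformation directly from the definition of the elliptic gamma function. The difference of the two sides is an antisymmetric solution of a perturbed discrete wave equation, and Parseval's identity forces it to vanish. The proof uses no integral evaluation, no other integral transformation, and no orthogonal polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
For $0<|p|,|q|<1$ put
\begin{gather*}
(s;p)=\prod_{j\ge0}(1-sp^j),\qquad (s;p,q)=\prod_{j,k\ge0}(1-sp^jq^k),\\
\theta(s)=(s;p)(p/s;p),\qquad \Gamma(s)=\frac{(pq/s;p,q)}{(s;p,q)}.
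\end{gather*}
Repeated arguments and signs $\pm$ denote products; for example, $f(cx^{\pm1}z^{\pm1})$ has four factors. The zeros of $\theta$ are the points of $p^{\mathbb Z}$ and are simple, $\Gamma$ is holomorphic for $0<|s|<1$, and
\begin{equation}\label{basic}
\theta(ps)=-\theta(s)/s,\qquad \Gamma(qs)=\theta(s)\Gamma(s),\qquad \Gamma(s)\Gamma(pq/s)=1.
\end{equation}
All of this is immediate from the products.

Given $b\in\mathbb C^*$ and $t=(t_1,\dots,t_4)\in(\mathbb C^*)^4$, let $a_1,\dots,a_8$ be the numbers $t_r$ and $pq/(bt_r)$, and let $a_9,\dots,a_{16}$ be the square roots of $b,bp,bq,bpq$. Define
\begin{align*}
J(t)&=\int_{\mathcal C}\frac{\Gamma(bz^{\pm2})}{\Gamma(z^{\pm2})}
\prod_{r=1}^4\frac{\Gamma(t_rz^{\pm1})}{\Gamma(bt_rz^{\pm1})}\,\frac{dz}{2\pi iz},\\
E(b;t;p,q)&=\frac{\prod_{1\le m<n\le16}(a_ma_n;p,q)}{\prod_{r=1}^4\bigl(bt_r^2,\,p^2q^2/(bt_r^2);p,q\bigr)}\,
\frac{(p;p)(q;q)}2\int_{\mathcal C}\frac{\prod_{m=1}^{16}\Gamma(a_mz^{\pm1})}{\Gamma(z^{\pm2})}\,\frac{dz}{2\pi iz}.
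\end{align*}
The contour $\mathcal C$ winds once around $0$, encloses the points $a_mp^jq^k$ ($j,k\ge0$), and excludes their reciprocals. If all $|a_m|<1$, it can be taken to be the unit circle. Where the formula does not apply, $E$ is defined by analytic continuation. The function $E$ is just $J$ times an elementary factor; see Section~\ref{finish}.

\begin{theorem}[van de Bult {\cite[Theorem 3.2]{vdB}}]
If $T^2=t_1t_2t_3t_4$, then
\begin{equation}\label{J}
J(t_1,t_2,t_3,t_4)=J(T/t_1,T/t_2,T/t_3,T/t_4).
\end{equation}
Equivalently, if $v^2=p^2q^2/(b^2t_1t_2t_3t_4)$, then
\begin{equation}\label{E}
E(b;t_1,t_2,t_3,t_4;p,q)=E(b;t_1v,t_2v,t_3v,t_4v;p,q).
\end{equation}
\end{theorem}

Permuting the $t_r$, or replacing one of them by $pq/(bt_r)$, visibly preserves $E$. Together with \eqref{E}, these symmetries generate the Weyl group $W(F_4)$.

\subsection*{Earlier proofs}
We know of the following proofs.
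\begin{enumerate}
\item Van de Bult \cite{vdB} uses Spiridonov's elliptic beta integral \cite{S1} to write $J$ as a double integral, applies the $W(E_7)$ transformation \cite{S2} in one variable, and then uses the beta integral again. The usual proof of the $W(E_7)$ transformation needs another double integral and two more beta integrals. The recent lens space version \cite{CGS} is proved in the same way.
\item Rains \cite[Theorem 3.22]{R} proves a multivariate extension within his theory of the interpolation kernel.
\item Rains and Rosengren \cite{RR} give two proofs of a different multivariate extension, the commutativity of the $Q$-operators of the Ruijsenaars model. The first diagonalizes these operators on formal power series in $p$. It uses the orthogonality and the Cauchy identity for Macdonald polynomials, and the elliptic Macdonald polynomials of \cite{LNS}. The second applies Rains's $A_n\leftrightarrow A_m$ integral transformation to integrals against test functions, and then proves that there are enough test functions.
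\end{enumerate}

\subsection*{What is new}
In suitable variables, \eqref{J} says that an integral $I(x,y)$ is symmetric. This is the crossing symmetry of \cite{GPRR}. The integral satisfies $H_xI=H_yI$, where $H$ is the two-particle difference operator of Ruijsenaars \cite{Ru1}. That much is known: Lemma~\ref{kernel} below is Ruijsenaars's kernel identity \cite{Ru2} (see also \cite{KNS}), and Lemma~\ref{wave} follows from it by the formal symmetry of $H$. The link between $H$ and crossing symmetry appears in \cite{GRR}, and it is also the starting point of the first proof in \cite{RR}. We prove both lemmas in full.

The new step is to apply the difference equation directly to $I(x,y)-I(y,x)$, \emph{with $b$ close to $1$}. At $b=1$ the equation becomes the discrete wave equation
\[
F(hx,y)+F(x/h,y)=F(x,hy)+F(x,y/h),\qquad h=\sqrt q.
\]
Its Laurent series solutions have d'Alembert's form $f_1(xy)+f_2(x/y)$, so those invariant under $x\mapsto1/x$ are automatically symmetric in $x$ and $y$. Lemma~\ref{unique} is a short estimate showing that this conclusion survives a small perturbation of the coefficients.

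This estimate replaces all the spectral theory in the first proof of \cite{RR}, and none of the integral identities listed above is needed. The whole argument is one sum of four residues, one contour shift and Parseval's identity, followed by the analytic continuation that the earlier proofs also require. It is comparable in size to a proof of the elliptic beta integral alone. The references are given for credit only; no result from them is used.

\section{The identity for $b$ near $1$}

Put
\[
G(s)=\frac{\Gamma(s)}{\Gamma(bs)},\qquad g(s)=\frac{\theta(bs)}{\theta(s)}.
\]
By \eqref{basic},
\begin{equation}\label{Gg}
G(s)=g(s)\,G(qs),\qquad g(ps)=g(s)/b.
\end{equation}
Moreover, $G(s)=\Gamma(s)\Gamma(pq/(bs))$ is holomorphic for $|pq/b|<|s|<1$, and $1/G(s)=\Gamma(bs)\Gamma(pq/s)$ is holomorphic for $|pq|<|s|<1/|b|$.

Throughout this section $0<q<1$, $h=\sqrt q$, and $p,b,c,d$ are nonzero complex numbers with
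\begin{equation}\label{range}
|b|<1,\qquad |p/(bq)|<|c|<q^2,\qquad |p/(bq)|<|d|<q^2.
\end{equation}
Then $|p|<|b|q^3$. Hence $\theta(b)\ne0$, and $g$ has no pole on the circles $|s|=q$ and $|s|=1/q$.

Write $\langle f\rangle=\int_{|z|=1}f(z)\,\frac{dz}{2\pi iz}$, and define
\[
K_c(x,z)=G(cx^{\pm1}z^{\pm1}),\qquad
I(x,y)=\Bigl\langle\frac{K_c(x,z)\,K_d(y,z)}{G(z^{\pm2})}\Bigr\rangle .
\]
Let $A$ be the closed annulus $q\le|s|\le1/q$. By \eqref{range}, the functions $K_c$ and $K_d$, and hence $I$, are holomorphic in a neighbourhood of $A\times A$. All three are invariant under inversion of either variable, and $K_c(x,z)=K_c(z,x)$. Finally, let
\[
(Hf)(x)=g(x^2)f(hx)+g(x^{-2})f(x/h).
\]
A subscript on $H$ indicates the variable on which it acts.

\begin{lemma}\label{kernel}
We have $H_xK_c(x,z)=H_zK_c(x,z)$ as meromorphic functions, and likewise for $K_d$.
\end{lemma}

\begin{proof}
Put $u=c/h$, so that $qu=ch$. By \eqref{Gg},
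\[
K_c(hx,z)=G(chxz^{\pm1})\,G(uz^{\pm1}/x)=K_{ch}(x,z)\,g(uz^{\pm1}/x).
\]
Replacing $x$ by $1/x$ gives $K_c(x/h,z)$. Therefore $H_xK_c(x,z)=K_{ch}(x,z)S(x,z)$, where
\[
S(x,z)=g(x^2)\,g(uz^{\pm1}/x)+g(x^{-2})\,g(uxz^{\pm1}).
\]
It remains to show that $S(x,z)=S(z,x)$ for generic $x,z$. By \eqref{Gg}, the function
\[
\varphi(s)=g(sx^{\pm1})\,g(uz^{\pm1}/s)
\]
satisfies $\varphi(ps)=\varphi(s)$. So the residues of $\varphi(s)\,ds/s$ on $\mathbb C^*/p^{\mathbb Z}$ sum to zero. There are four poles, all simple. Let $\rho\neq0$ be the residue of $g$ at $1$. The poles $s=x$ and $s=1/x$ contribute the two terms of $\rho\,S(x,z)$. The poles $s=u/z$ and $s=uz$ contribute the two terms of $-\rho\,S(z,x)$.
\end{proof}

\begin{lemma}\label{wave}
We have $H_xI(x,y)=H_yI(x,y)$ for $|x|=|y|=h$.
\end{lemma}

\begin{proof}
The function
\[
W(z)=\frac{g(z^2)}{G(z^{\pm2})}=\frac1{G(qz^2)\,G(z^{-2})}
\]
is invariant under $z\mapsto1/(hz)$. It is holomorphic for $1\le|z|\le1/h$, since there $|qz^2|$ and $|z^{-2}|$ lie in $[q,1]$.

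Apply Lemma~\ref{kernel} under the integral sign. The two terms of $H_z$ contribute equally, because $z\mapsto1/z$ exchanges them. Thus
\[
H_xI=2\bigl\langle W(z)\,K_c(x,hz)\,K_d(y,z)\bigr\rangle,\qquad
H_yI=2\bigl\langle W(z)\,K_c(x,z)\,K_d(y,hz)\bigr\rangle .
\]
The substitution $z\mapsto1/(hz)$ turns the first integrand into the second, and the unit circle into the circle $|z|=1/h$. Between these circles both $z$ and $hz$ lie in $A$, so the second integrand is holomorphic there. By Cauchy's theorem the two integrals are equal.
\end{proof}

\begin{lemma}\label{unique}
Suppose that
\begin{equation}\label{small}
\delta:=\max_{|s|\in\{q,\,1/q\}}|g(s)-1|<\tfrac14(1-h)^2 .
\end{equation}
Then $I(x,y)=I(y,x)$ on $A\times A$.
\end{lemma}

\begin{proof}
Expand $F(x,y)=I(x,y)-I(y,x)$ in a Laurent series $\sum f_{m,n}x^my^n$ on $A\times A$. Since $F(y,x)=-F(x,y)$ and $F(1/x,y)=F(x,y)$, we have
\begin{equation}\label{diag}
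f_{m,n}=0\qquad\text{whenever }|m|=|n|.
\end{equation}
Consider the functions
\begin{gather*}
F_1=F(hx,y),\qquad F_2=F(x/h,y),\qquad F_3=F(x,hy),\qquad F_4=F(x,y/h),\\
L=F_1+F_2-F_3-F_4
\end{gather*}
on the torus $|x|=|y|=h$. Let $\|\cdot\|$ be the $L^2$ norm on this torus, and put $M=\max_j\|F_j\|$.

Lemma~\ref{wave} gives $H_xF=H_yF$, that is,
\[
L=\bigl(1-g(x^2)\bigr)F_1+\bigl(1-g(x^{-2})\bigr)F_2-\bigl(1-g(y^2)\bigr)F_3-\bigl(1-g(y^{-2})\bigr)F_4 .
\]
Hence $\|L\|\le4\delta M$.

On the other hand, the coefficient of $x^my^n$ in $L$ is $(h^m+h^{-m}-h^n-h^{-n})f_{m,n}$. If $\{|m|,|n|\}=\{k,l\}$ with $k>l$, then
\[
|h^m+h^{-m}-h^n-h^{-n}|=h^{-k}(1-h^{k-l})(1-h^{k+l})\ge(1-h)^2\max\{h^m,h^{-m},h^n,h^{-n}\}.
\]
Together with \eqref{diag}, this shows that every coefficient of $L$ is, in absolute value, at least $(1-h)^2$ times the corresponding coefficient of each $F_j$. By Parseval's identity, $\|L\|\ge(1-h)^2M$.

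So $(1-h)^2M\le4\delta M$. By \eqref{small}, $M=0$, and therefore $F=0$.
\end{proof}

\section{Proof of the theorem}\label{finish}

\subsection*{Removing the restrictions}
Any $(t,T)$ with $T^2=t_1t_2t_3t_4$ can be written as
\[
t=(cx,\,c/x,\,dy,\,d/y),\qquad T=cd.
\]
Indeed, take $c=\sqrt{t_1t_2}$, $d=T/c$, $x=t_1/c$ and $y=t_3/d$. Then
\[
(T/t_1,\dots,T/t_4)=(d/x,\,dx,\,c/y,\,cy).
\]
If $0<q<1$, \eqref{range} holds and $x,y\in A$, then the unit circle is a valid contour on both sides of \eqref{J}, and the two sides are $I(x,y)$ and $I(y,x)$. If \eqref{small} also holds, they are equal by Lemma~\ref{unique}.

These conditions can be met. First choose $q,p,c,d$ with $|c|$ and $|d|$ strictly between $|p|/q$ and $q^2$. As $b\to1$, we have $g\to1$ uniformly on the circles $|s|=q$ and $|s|=1/q$. So \eqref{range} and \eqref{small} hold for $b<1$ close enough to $1$. They are open conditions, so \eqref{J} holds for $q$ in a real interval and $(p,b,c,d,x,y)$ in a nonempty open subset of $\mathbb C^6$.

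Now let $(p,q,b,c,d,x,y)$ range over $(\mathbb C^*)^7$ with $|p|,|q|<1$. The contour for $J(t)$ exists off the analytic hypersurface $\prod_{m\le n}(a_ma_n;p,q)=0$. There $J(t)$ is holomorphic, because a contour that is valid at one point is valid nearby. The same applies to the right side of \eqref{J}. The complement of the two hypersurfaces is connected, so the identity theorem gives \eqref{J} on all of it.

\subsection*{The normalizing factor}
Splitting the defining products according to the parities of $j$ and $k$ gives
\[
\prod_{n=9}^{16}(a_ns;p,q)=(bs^2;p,q),\qquad \prod_{n=9}^{16}\Gamma(a_ns)=\Gamma(bs^2).
\]
By the second formula and \eqref{basic}, the integral in $E$ is $J(t)$. By the first, the factors $(a_ma_n;p,q)$ with $m\le8<n$ cancel the denominator of $E$. Hence
\[
E(b;t;p,q)=C(b,p,q)\,J(t)\prod_{1\le r<s\le4}
\Bigl(t_rt_s,\ \frac{pq\,t_r}{b\,t_s},\ \frac{pq\,t_s}{b\,t_r},\ \frac{p^2q^2}{b^2t_rt_s};\,p,q\Bigr),
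\]
where $C$ does not depend on $t$.

The map $t_r\mapsto T/t_r$ sends $t_rt_s$ to the product of the other two parameters, and it inverts $t_r/t_s$. So it preserves the last product, and by \eqref{J} it preserves $E$. Follow it by the map $t_r\mapsto pq/(bt_r)$, which only permutes $a_1,\dots,a_8$. The composite is $t_r\mapsto vt_r$ with $v=pq/(bT)$, and the two choices of $T$ give the two choices of $v$. This proves \eqref{E} for generic parameters, and hence wherever $E$ is defined by analytic continuation.\qed

\begin{thebibliography}{99}

\bibitem{vdB} F.~J. van de Bult, \emph{An elliptic hypergeometric integral with $W(F_4)$ symmetry}, Ramanujan J. \textbf{25} (2011), 1--20; arXiv:0909.4793.

\bibitem{CGS} \c{S}.~\c{C}etin, I.~Gahramanov and D.~Sa\u{g}lam, \emph{An elliptic beta integral on $L(r,-1)\times S^1$ and its applications}, arXiv:2612.10671.

\bibitem{GPRR} A.~Gadde, E.~Pomoni, L.~Rastelli and S.~S. Razamat, \emph{S-duality and 2d topological QFT}, JHEP \textbf{03} (2010), 032; arXiv:0910.2225.

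\bibitem{GRR} D.~Gaiotto, L.~Rastelli and S.~S. Razamat, \emph{Bootstrapping the superconformal index with surface defects}, JHEP \textbf{01} (2013), 022; arXiv:1207.3577.

\bibitem{KNS} Y.~Komori, M.~Noumi and J.~Shiraishi, \emph{Kernel functions for difference operators of Ruijsenaars type and their applications}, SIGMA \textbf{5} (2009), 054; arXiv:0812.0279.

\bibitem{LNS} E.~Langmann, M.~Noumi and J.~Shiraishi, \emph{Construction of eigenfunctions for the elliptic Ruijsenaars difference operators}, arXiv:2012.05664.

\bibitem{R} E.~M. Rains, \emph{Multivariate quadratic transformations and the interpolation kernel}, SIGMA \textbf{14} (2018), 019; arXiv:1408.0305.

\bibitem{RR} E.~Rains and H.~Rosengren, \emph{$Q$-operators for the Ruijsenaars model}, arXiv:2503.18057.

\bibitem{Ru1} S.~N.~M. Ruijsenaars, \emph{Complete integrability of relativistic Calogero--Moser systems and elliptic function identities}, Comm. Math. Phys. \textbf{110} (1987), 191--213.

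\bibitem{Ru2} S.~N.~M. Ruijsenaars, \emph{Elliptic integrable systems of Calogero--Moser type: some new results on joint eigenfunctions}, in: Elliptic Integrable Systems, Rokko Lectures in Math. \textbf{18}, Kobe University, 2005, 223--240.

\bibitem{S1} V.~P. Spiridonov, \emph{On the elliptic beta function}, Russian Math. Surveys \textbf{56} (2001), 185--186.

\bibitem{S2} V.~P. Spiridonov, \emph{Theta hypergeometric integrals}, St. Petersburg Math. J. \textbf{15} (2004), 929--967.

\end{thebibliography}

\end{document}
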